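\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\newcommand{\ZZn}{{\mathbb{Z}_{2}^{n}}}
\newcommand{\ZZd}{{\mathbb{Z}_{2}^{d}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Induced Subgraphs of Cayley Graphs of $\ZZn$\\ without Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Cayley graph of $\ZZn$ with $d$ generators, every set containing a
majority of the vertices has a member with at least $\sqrt d$ neighbors in
the set. Alon and Zheng derived this from Huang's theorem on the hypercube.
We give a direct proof of a few lines that assumes neither result. It keeps
Huang's signs, but needs no eigenvalues, no eigenvectors and no reduction to
the hypercube. The only fact it takes from linear algebra is that a
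homogeneous system with fewer equations than unknowns has a nonzero solution.
With one more sign in one formula, it also proves the extension to all finite
abelian groups due to Potechin and Tsang.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $B$ be a finite abelian group and let $S=-S$ be a subset of $B$. The
Cayley graph $\Gamma(B,S)$ has vertex set $B$, and the neighbors of a vertex
$x$ are the elements $x+s$ with $s\in S$. We do not require that $S$ generate
$B$, and if $0\in S$, a loop adds $1$ to the degree. The maximum degree of a
graph $H$ is written $\Delta(H)$. Taking $B=\ZZd$ and letting $S$ be the
standard basis $\{e_1,\ldots,e_d\}$ gives the hypercube $Q^d$.

Huang \cite{Hu} proved that $\Delta(H)\ge\sqrt d$ whenever $H$ is an induced
subgraph of $Q^d$ with more than $2^{d-1}$ vertices. This matches a
construction of Chung, F\"uredi, Graham and Seymour \cite{CFGS}, and by the
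work of Gotsman and Linial \cite{GL} it implies the Sensitivity Conjecture of
Nisan and Szegedy \cite{NS}. The subject of this note is the following
generalization.

\begin{theo}[Alon and Zheng \cite{AZ}]\label{t:main}
Let $S,U\subseteq\ZZn$ with $|U|>2^{n-1}$, and let $H$ be the subgraph of
$\Gamma(\ZZn,S)$ induced on $U$. Then $\Delta(H)\ge\sqrt{|S|}$.
\end{theo}

The proof in \cite{AZ} passes to a connected component, covers it by $Q^d$,
where $d=|S|$, and applies Huang's theorem to the preimage of $U$. Huang, in
turn, puts signs on the adjacency matrix of $Q^d$ to get a matrix $A$ with
$A^2=dI$, shows that $\sqrt d$ is an eigenvalue of multiplicity $2^{d-1}$,
and applies Cauchy interlacing. Ben-David \cite{BD} observed that interlacing
can be replaced by a dimension count: so large an eigenspace contains a
nonzero vector supported on the given set, and an entry of largest absolute
value marks a vertex of high degree. Knuth's one-page version \cite{Kn}, the
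simplest earlier proof we know for the cube, writes down a basis of the
eigenspace. Karasev \cite{Ka}, Mathews \cite{Ma} and Tao \cite{Ta} explain
the matrix through exterior algebras, Clifford algebras and twisted
convolution, respectively. Laplante, Naserasr and Sunny \cite{LNS} phrase the
argument in terms of linear dependencies among the columns of
$A\pm\sqrt d\,I$. All these versions determine the dimension of an eigenspace
of $A$, or equivalently the rank of $A\pm\sqrt d\,I$.

Our observation is that this step can be omitted. We ask only for a nonzero
vector $f$ such that \emph{both $f$ and $Af$ vanish outside the given set}.
These are two equations for each vertex outside the set, so such an $f$
exists for every matrix $A$ as soon as the set contains more than half the
vertices. The identity $A^2f=df$ then gives $d\le\Delta(H)^2$ directly. We
also dispense with the passage to a component and to a covering graph, by
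letting $f$ depend on a second variable that carries the signs.

The signs themselves are those of \cite{Hu}. They appear earlier in
\cite{AACFMN} and go back to Jordan and Wigner \cite{JW}. Counting dimensions
and looking at a largest entry are likewise taken from \cite{Hu,BD,Kn}. What
we contribute is the shorter route from the signs to the theorem. It is given
in full in Section \ref{sec:proof}, which does not depend on the rest of the
note.

In Section \ref{sec:abelian} we show that the same lines prove the following
result, which was originally deduced from Huang's theorem by two successive
reductions.

\begin{theo}[Potechin and Tsang \cite{PT}]\label{t:abelian}
Let $B$ be a finite abelian group, let $S=-S\subseteq B$, and let $t$ be the
number of $s\in S$ with $s=-s$. If $U\subseteq B$ and $|U|>|B|/2$, then the
subgraph $H$ of $\Gamma(B,S)$ induced on $U$ satisfies
$\Delta(H)\ge\sqrt{(|S|+t)/2}$.
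\end{theo}

Finally, even the linear system can be avoided. In Section \ref{sec:walks} we
obtain the next statement, which implies Theorem \ref{t:main}, just by
rearranging finite sums.

\begin{prop}\label{p:walks}
For every $k\ge1$, the graph $H$ in Theorem \ref{t:main} has at least
$(2|U|-2^n)|S|^k$ closed walks $x_0,x_1,\ldots,x_{2k}=x_0$.
\end{prop}

\section{The proof of Theorem \ref{t:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $S=\{s_1,\ldots,s_d\}$ and $\Delta=\Delta(H)$. For a function
$f:\ZZn\times\ZZd\to\mathbb{Q}$ put $\|f\|=\max|f(x,y)|$ and
\begin{equation}\label{e:def}
(Af)(x,y)=\sum_{i=1}^d\eps_i(y)\,f(x+s_i,\,y+e_i),
\qquad\text{where}\quad \eps_i(y)=(-1)^{y_1+\cdots+y_{i-1}}.
\end{equation}
Then $A^2f=df$. Indeed,
\begin{equation}\label{e:square}
(A^2f)(x,y)=\sum_{i,j}\eps_i(y)\,\eps_j(y+e_i)\,f(x+s_i+s_j,\,y+e_i+e_j),
\end{equation}
and adding $e_i$ to $y$ reverses $\eps_j(y)$ exactly when $i<j$. So the terms
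$(i,j)$ and $(j,i)$ cancel for $i\ne j$, and each term $(i,i)$ equals
$f(x,y)$.

Say that $f$ \emph{lives on $U$} if $f(x,y)=0$ whenever $x\notin U$. Asking
that both $f$ and $Af$ live on $U$ imposes $2\cdot2^d(2^n-|U|)<2^{n+d}$
homogeneous linear equations on the $2^{n+d}$ values of $f$. Fix a nonzero
solution $f$.

If $g$ and $Ag$ both live on $U$, then $\|Ag\|\le\Delta\|g\|$, because for
$x\in U$ the sum defining $(Ag)(x,y)$ has at most $\Delta$ terms with
$x+s_i\in U$, and the other terms vanish. As $f$, $Af$ and $A^2f=df$ all live
on $U$, we get
\[
d\,\|f\|=\|A^2f\|\le\Delta\,\|Af\|\le\Delta^2\,\|f\|.
\]
Hence $\Delta\ge\sqrt d$.
\end{proof}

\section{Other abelian groups}\label{sec:abelian}

The relation $s_i+s_i=0$ was used only to make two steps in direction $i$
return to the starting point. In a general abelian group we let the bit $y_i$
decide whether the step goes forward or backward.

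\begin{proof}[Proof of Theorem \ref{t:abelian}]
The sets $\{s,-s\}$ partition $S$ into $d=(|S|+t)/2$ classes. Choose
representatives $s_1,\ldots,s_d$, and for $f:B\times\ZZd\to\mathbb{Q}$
replace \eqref{e:def} by
\[
(Af)(x,y)=\sum_{i=1}^d\eps_i(y)\,f\bigl(x+(-1)^{y_i}s_i,\;y+e_i\bigr).
\]
In the expansion of $(A^2f)(x,y)$ the coefficients are those of
\eqref{e:square}. The term $(i,i)$ is again $f(x,y)$, since the first step
changes $y_i$. For $i\ne j$ the terms $(i,j)$ and $(j,i)$ both evaluate $f$ at
$(x+(-1)^{y_i}s_i+(-1)^{y_j}s_j,\;y+e_i+e_j)$, so they cancel. Thus $A^2f=df$.

As $2\cdot2^d(|B|-|U|)<2^d|B|$, there is a nonzero $f$ such that $f$ and $Af$
live on $U$. For fixed $(x,y)$ the $d$ elements $x+(-1)^{y_i}s_i$ are distinct
neighbors of $x$, so if $x\in U$, at most $\Delta(H)$ of them lie in $U$. As
before, $d\|f\|\le\Delta(H)\|Af\|\le\Delta(H)^2\|f\|$.
\end{proof}

\section{Counting closed walks}\label{sec:walks}

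We return to $\ZZn$ and put $W=\ZZn\setminus U$. Counting the edges between
$U$ and $W$ from both sides shows that the degree sums of the subgraphs
induced on $U$ and on $W$ differ by $d(|U|-|W|)$. This gives the case $k=1$
of Proposition \ref{p:walks}. With signs, the identity extends to longer
walks.

\begin{proof}[Proof of Proposition \ref{p:walks}]
The operator $A$ in \eqref{e:def} is a matrix with entries $0,\pm1$, and it
is symmetric since $\eps_i(y+e_i)=\eps_i(y)$. Split its index set into
$U\times\ZZd$ and $W\times\ZZd$, and write
\[
A=\begin{bmatrix}P&C\\ C^t&R\end{bmatrix}.
\]
From $A^2=dI$ we get $P^2=dI-CC^t$ and $R^2=dI-C^tC$. Expand the $k$th powers
by the binomial theorem and take traces. Since
$\tr\bigl((CC^t)^j\bigr)=\tr\bigl((C^tC)^j\bigr)$ for $j\ge1$, only the terms
with $j=0$ can differ, and so
\[
\tr P^{2k}-\tr R^{2k}=2^d\,d^k\,(|U|-|W|).
\]
Here $\tr R^{2k}\ge0$, as it is the sum of the squares of the entries of
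$R^k$. Also, $\tr P^{2k}$ is a sum of terms $\pm1$, at most one for each
choice of a closed walk of length $2k$ in $H$ and an initial value
$y\in\ZZd$. Hence there are at least $d^k(|U|-|W|)=d^k(2|U|-2^n)$ such walks.
\end{proof}

The graph $H$ has at most $|U|\Delta(H)^{2k}$ walks of length $2k$, so taking
$k$th roots and letting $k$ grow recovers Theorem \ref{t:main}. The
proposition can also be derived from interlacing. The cancellation of traces
used here instead is a finite form of the one in the index formula of McKean
and Singer \cite{MS}.

\section{Concluding remarks}

The argument of Section \ref{sec:proof} is closely related to the spectral
one. For $d\ge1$, at least one of the functions $Af\pm\sqrt d\,f$ is nonzero,
and it is then an eigenvector of $A$ living on $U$. Such an eigenvector is
therefore a consequence of our proof, obtained without computing any
multiplicity. Bounding a function and its transform in terms of each other is
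a device familiar from the discrete uncertainty principle of Donoho and Stark
\cite{DS}.

In general the variable $y$ cannot be traded for a signing of the Cayley
graph itself. Alon and Zheng \cite{AZ} show that if $S$ is a Sidon set with
$|S|>2n+1$, then no Hermitian weighting of the edges of $\Gamma(\ZZn,S)$ by
complex numbers of modulus $1$ has square $|S|I$. See Chen and Naserasr
\cite{CN} for recent work on when such signings exist. The graph underlying
\eqref{e:def} consists of $2^n$ disjoint copies of $Q^d$, one for each
translate of the covering map in \cite{AZ}. Translated cubes are also used, in
an averaging argument, in \cite{PT}. Taking all of them together puts exactly
$2^d$ points above each vertex, which is why connectivity plays no role.

All the proofs in this note rest on the cancellation in \eqref{e:square}. We
do not know a proof of Theorem \ref{t:main} that avoids signs altogether. An
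explicit injection proving Proposition \ref{p:walks} would be a natural way
to look for one.

\begin{thebibliography}{99}

\bibitem{AACFMN}
B. Ahmadi, F. Alinaghipour, M. S. Cavers, S. Fallat, K. Meagher and
S. Nasserasr, \emph{Minimum number of distinct eigenvalues of graphs},
Electron. J. Linear Algebra \textbf{26} (2013), 673--691.

\bibitem{AZ}
N. Alon and K. Zheng, \emph{Unitary signings and induced subgraphs of Cayley
graphs of $\ZZn$}, Advances in Combinatorics 2020:11, 12 pp.

\bibitem{BD}
S. Ben-David, comment on S. Aaronson's post \emph{Sensitivity Conjecture
resolved}, Shtetl-Optimized, July 2019.

\bibitem{CN}
M. Chen and R. Naserasr, \emph{Orthogonal and unitary signings of cube-like
graphs}, arXiv:2609.33819 (2026).

\bibitem{CFGS}
F. R. K. Chung, Z. F\"uredi, R. L. Graham and P. Seymour, \emph{On induced
subgraphs of the cube}, J. Combin. Theory Ser. A \textbf{49} (1988), 180--187.

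\bibitem{DS}
D. L. Donoho and P. B. Stark, \emph{Uncertainty principles and signal
recovery}, SIAM J. Appl. Math. \textbf{49} (1989), 906--931.

\bibitem{GL}
C. Gotsman and N. Linial, \emph{The equivalence of two problems on the cube},
J. Combin. Theory Ser. A \textbf{61} (1992), 142--146.

\bibitem{Hu}
H. Huang, \emph{Induced subgraphs of hypercubes and a proof of the
Sensitivity Conjecture}, Ann. of Math. \textbf{190} (2019), 949--955.

\bibitem{JW}
P. Jordan and E. Wigner, \emph{\"Uber das Paulische \"Aquivalenzverbot},
Z. Phys. \textbf{47} (1928), 631--651.

\bibitem{Ka}
R. Karasev, \emph{Huang's theorem and the exterior algebra},
arXiv:1907.11175 (2019).

\bibitem{Kn}
D. E. Knuth, \emph{A computational proof of Huang's degree theorem},
online note, 2019.

\bibitem{LNS}
S. Laplante, R. Naserasr and A. Sunny, \emph{Sensitivity lower bounds from
linear dependencies}, Proc. MFCS 2020, LIPIcs, Article 62.

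\bibitem{Ma}
D. V. Mathews, \emph{The sensitivity conjecture, induced subgraphs of cubes,
and Clifford algebras}, J. Eur. Math. Soc. \textbf{24} (2022), 4201--4205.

\bibitem{MS}
H. P. McKean and I. M. Singer, \emph{Curvature and the eigenvalues of the
Laplacian}, J. Differential Geom. \textbf{1} (1967), 43--69.

\bibitem{NS}
N. Nisan and M. Szegedy, \emph{On the degree of Boolean functions as real
polynomials}, Comput. Complexity \textbf{4} (1994), 301--313.

\bibitem{PT}
A. Potechin and H. Y. Tsang, \emph{A conjecture on induced subgraphs of
Cayley graphs}, arXiv:2003.13166 (2020).

\bibitem{Ta}
T. Tao, \emph{Twisted convolution and the sensitivity conjecture},
blog post, What's new, July 2019.

\end{thebibliography}

\end{document}
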